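\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rec}{Rec}

\title[Topological recursion for hypergeometric tau functions]
{Topological recursion for hypergeometric KP tau functions
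via a single differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bychkov, Dunin-Barkowski, Kazarian, and Shadrin proved that the $n$-point
differentials of $\hbar^2$-deformed hypergeometric KP tau functions satisfy the
loop equations, and that two large families of them satisfy topological
recursion. We give a short proof of both theorems.

The Baker--Akhiezer kernel is obtained from the Cauchy kernel by an explicit
differential operator in one variable, and both theorems follow from the local
behavior of this operator. Non-simple ramification is treated directly. The
argument uses no sums over graphs, no $x-y$ duality, and no general theorem on
limits of topological recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Most Hurwitz-type problems known to obey topological recursion are special cases
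of the theorem of Bychkov, Dunin-Barkowski, Kazarian, and
Shadrin~\cite{BDKS2}. The existing proofs rest either on a long analysis of
closed formulas for the $n$-point functions or on the theory of $x-y$ duality.
The present paper gives a direct proof. Readers who know the subject can go
straight to the following places:
\begin{itemize}
\item Theorems~\ref{thm:loop} and~\ref{thm:TR} are the two results
of~\cite{BDKS2} that we reprove.
\item Proposition~\ref{prop:kernel} expresses all $n$-point differentials
through one operator $T$.
\item Proposition~\ref{prop:local} is a local Christoffel--Darboux argument that
gives the loop equations.
\item Proposition~\ref{prop:regular} excludes unwanted poles by rescaling two
variables.
\end{itemize}

\subsection{Topological recursion}\label{sec:TR}
The spectral curve is $\C\mathrm P^1$ with a coordinate $z$, two functions $x,y$
with rational differentials, and $B=dz_1dz_2/(z_1-z_2)^2$. Given symmetric
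differentials $\omega_{g,n}$ with $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, put
$\omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. We write $\set n=\{1,\dots,n\}$.

\subsubsection{Local data}
Let $\xi=e^{\gamma x}$, $\gamma\ne0$, be holomorphic at a point $p$, of local
degree $m$. Choose a local coordinate $\zeta$ with $\nu:=\xi-\xi(p)=\zeta^m$.
Let $\zeta_1=\zeta,\zeta_2,\dots,\zeta_m$ be its multiples by the $m$-th roots
of unity. Let $\eta$ be $y$ plus a constant multiple of $x$, and put
$\eta_i=\eta(\zeta_i)$. Then $(\eta_i-\eta_1)dx$ is
$\omega_{0,1}(\zeta_i)-\omega_{0,1}(\zeta_1)$, computed on branches with
$x(\zeta_i)=x(\zeta_1)$.

For $I\subseteq\set m$ and $J\subseteq\set n$, consider the partitions of the
set of points $\zeta_I\sqcup z_J$ in which every block meets $\zeta_I$. Let
$\cW(\zeta_I;z_J)$ be the sum over these partitions of the products of the
series $\omega$ evaluated on the blocks, with $\omega_{0,1}$ replaced by zero.
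In particular, $\cW(\emptyset;z_J)=\delta_{J,\emptyset}$. The points $z_j$ are
always generic.

\subsubsection{Loop equations}
Define a polynomial in $\theta$ by
\begin{equation}\label{eq:E}
\cE_J(\theta)=\sum_{I\subseteq\set m}\Bigl(\frac{\hbar}{dx}\Bigr)^{|I|}
\cW(\zeta_I;z_J)\prod_{i\notin I}(\eta_i-\theta).
\end{equation}
The \emph{loop equations} at a zero $p$ of $dx$ say that all $\cE_J(\theta)$,
with $\eta=y$, are holomorphic at $p$. For $m=2$ the coefficients of $\theta^1$
and $\theta^0$ are the linear and the quadratic loop equations, that is, the
blobbed topological recursion of~\cite{BS}.

\subsubsection{The recursion}
For $2g-1+n>0$, the contribution of $p$ to $\omega_{g,n+1}(z_0,z_{\set n})$ in
the Bouchard--Eynard recursion~\cite{BoE13} is
\begin{equation}\label{eq:Rec}
\Rec_p=-[\hbar^{2g-1+n}]\res_{\zeta=p}\Bigl(\int_p^{\zeta}B(\cdot,z_0)\Bigr)
\sum_{\emptyset\ne I\subseteq\{2,\dots,m\}}
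\frac{\hbar^{|I|}\,\cW(\zeta_{\{1\}\cup I};z_{\set n})}
{\prod_{i\in I}\bigl((\eta_i-\eta_1)\,dx\bigr)}.
\end{equation}
It involves only the $\omega_{g',n'}$ with $2g'-2+n'<2g-1+n$. It vanishes for
$m=1$. For $m=2$, averaging over $\zeta\mapsto-\zeta$ turns it into the
Chekhov--Eynard--Orantin term~\cite{EO}.

\subsection{KP tau functions of hypergeometric type}
Let $\hat\psi(y)$ and $\hat y=\sum_{k\ge1}\hat q_kz^k$ be power series whose
coefficients are power series in $\hbar^2$. Let $\psi$ and $y=y(z)$ be their
values at $\hbar=0$, and assume $\psi(0)=0$. The series
\[
Z=\sum_\lambda s_\lambda(p_1,p_2,\dots)\,
s_\lambda\bigl(\tfrac{\hat q_1}\hbar,\tfrac{\hat q_2}\hbar,\dots\bigr)
\prod_{\square\in\lambda}e^{\hat\psi(\hbar\,c(\square))}
\]
is a KP tau function~\cite{OS}. Here $c(\square)$ is the column of the box minus
its row. Put $x=\log z-\psi(y(z))$, $X=e^x$, $X_i=X(z_i)$, and
\begin{equation}\label{eq:omega}
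\omega_n=\prod_{i=1}^n\Bigl(\sum_{k\ge1}d(X_i^k)\,\partial_{p_k}\Bigr)
\log Z\,\Big|_{p_1=p_2=\dots=0}+\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.
\end{equation}
This series has the usual genus expansion
$\sum_{g\ge0}\hbar^{2g-2+n}\omega_{g,n}$, and its coefficients are the weighted
double Hurwitz numbers, see~\cite{ACEH,BDKS1}.

\subsection{Results of this paper}

\begin{definition}[\cite{BDKS2}]
The \emph{natural analytic assumptions} are the following. The functions
$dy/dz$ and $\psi'(y(z))$ are rational in $z$, and so are the coefficients of
the positive powers of $\hbar$ in $\hat y$ and $\hat\psi(y(z))$. These
coefficients, the form $dy$, and the function $\psi'(y(z))$ have no poles at the
zeros of $dx$.
\end{definition}

\subsubsection{Loop equations}

\begin{theorem}\label{thm:loop}
Under the natural analytic assumptions, $\omega_{0,1}=y\,dx$, $\omega_{0,2}=B$,
and all other $\omega_{g,n}$ are rational. They satisfy the loop equations at
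every zero of $dx$, of any multiplicity.
\end{theorem}

\subsubsection{Topological recursion}
Let $\cS(u)=(e^{u/2}-e^{-u/2})/u$. The two families of~\cite{BDKS2} are
\begin{align*}
\text{I:}&\quad \hat\psi=\cS(\hbar\partial_y)P_1(y)+\log\frac{P_2(y)}{P_3(y)},
&\hat y&=\frac{R_1(z)}{R_2(z)};\\
\text{II:}&\quad \hat\psi=\alpha y,
&\hat y&=\frac{R_1(z)}{R_2(z)}
+\frac1{\cS(\hbar z\partial_z)}\log\frac{R_3(z)}{R_4(z)}.
\end{align*}
Here $\alpha\ne0$, and $P_i,R_i$ are any polynomials for which these are power
series as above with $y\ne0$. The following points $p$ are called \emph{active}.
Each type comes with local data.
\begin{enumerate}[(a)]
\item The zeros of $dx$. Here $\gamma=-1$ and $\eta=y$.
\item In Family I, the points where $y(p)$ is finite and is a zero or a pole of
$P_2/P_3$. Here $\gamma=-1$ or $\gamma=1$, respectively, and $\eta=y$.
\item In Family II, the zeros and poles of $R_3/R_4$ in $\C^*$ that are not
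poles of $R_1/R_2$. Here $\gamma=-1/\alpha$ or $\gamma=1/\alpha$, respectively,
and $\eta=y+x/\alpha=\alpha^{-1}\log z$.
\end{enumerate}
Special members of Family II also have \emph{exceptional} points. These are the
remaining zeros and poles of $R_3/R_4$ in $\C^*$, and the point $\infty$ if $dx$
is regular there. They disappear under a small deformation, for instance on
replacing $\alpha$ by $\alpha+\varepsilon$ and $z$ by $(1+\varepsilon)z$ in
$R_3/R_4$.

\begin{theorem}\label{thm:TR}
Let $(\hat\psi,\hat y)$ belong to Family I or II and satisfy the natural
analytic assumptions. Then for $2g-1+n>0$
\begin{equation}\label{eq:main}
\omega_{g,n+1}(z_0,z_{\set n})=\sum_{p\ \mathrm{active}}\Rec_p\;+
\sum_{p\ \mathrm{exceptional}}\ \lim_{\varepsilon\to0}
\sum_{p_\varepsilon\to p}\Rec_{p_\varepsilon}.
\end{equation}
The limit is taken along any deformation of $\alpha$ and the $R_i$ to members of
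Family II without exceptional points, and $p_\varepsilon$ runs over their active
points.
\end{theorem}

For generic data there are no exceptional points, the zeros of $dx$ are simple,
and all other active points have $m=1$. Then~\eqref{eq:main} is the ordinary
topological recursion. For degenerate data, \cite[Section~5.1]{BDKS2} allows
extra terms at those poles of $dx$ that absorb critical points.
Equation~\eqref{eq:main} specifies these terms. They are Bouchard--Eynard
residues at the points of types (b) and (c). At exceptional points they are
given only as limits, and Remark~\ref{rem:exc} explains why.

\subsection{Historical remarks}
The original proof starts from the sums over graphs of~\cite{BDKS1}, cancels the
unwanted poles in a series of lemmata, and reaches degenerate data
through~\cite{BBCKS}. The simplest later proof known to us is that of
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKS-sympl},
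which also covers further families. It relies on the $x-y$ swap
theorem~\cite{ABDKS-swap} and on its logarithmic extension~\cite{ABDKS-log}. For
rational $e^\psi$ see also~\cite{BCCG}. The only substantial input of our proof
is the determinantal formula~\eqref{eq:cycles}, which holds for every KP tau
function.

Several of our tools come from earlier work.
\begin{itemize}
\item Loop equations for determinantal correlators of a differential system go
back to Berg\`ere and Eynard~\cite{BeE}. For their formulation through a
characteristic polynomial see~\cite{BEM,BCGS}, and for the passage from such a
polynomial to the recursion see~\cite{BoE17}.
\item Alexandrov, Chapuy, Eynard, and Harnad~\cite{ACEH} proved the theorem for
generic polynomials $e^\psi$ and $y$, using a global Christoffel--Darboux
formula of finite rank. This is the closest predecessor of our method.
\item Formal Gaussian transforms of the Baker--Akhiezer kernel are developed
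in~\cite{ABDKS-KP}. Our double integral reflects the factorization of
$x\mapsto x-\psi(y)$ into two $x-y$ swaps in~\cite{ABDKS-sympl}.
\item The operators $\hat\xi$ and $\hat\nabla$ below are of Kac--Schwarz
type~\cite{KS}.
\end{itemize}
What we add is the reduction of the whole proof to local properties of one
operator. A Christoffel--Darboux formula then exists at each active point, even
when no global one of finite rank is available.

\subsection{Structure of the paper}
Section~\ref{sec:loop} constructs $T$ and proves Theorem~\ref{thm:loop}.
Section~\ref{sec:proj} studies the poles for the two families.
Section~\ref{sec:final} deduces Theorem~\ref{thm:TR}.

\section{Loop equations}\label{sec:loop}

In this section only the natural analytic assumptions are imposed.

\subsection{The operator \texorpdfstring{$T$}{T}}
We work with half-differentials. For a function $u$, the operator $\partial_u$
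sends $f\sqrt{du}$ to $(df/du)\sqrt{du}$. An \emph{operator} is a power series
in $\hbar$ whose coefficients are differential operators on half-differentials.
It is \emph{regular} at $p$ if all these coefficients are holomorphic at $p$. A
regular operator whose $\hbar^0$ term is a function not vanishing at $p$ has a
regular inverse, and we call it a \emph{unit}. A bar denotes the substitution
$\hbar\mapsto-\hbar$, and $\F=\C((\hbar))$.

Put $t=\log z$, and denote derivatives in $t$ by a dot. The operator
$\partial_t$ is regular on the whole sphere. In particular, for $w=1/z$ it acts
on the coefficient of $\sqrt{dw}$ as $-w\partial_w-\frac12$. Put
$Q=\dot x=1-\dot y\,\psi'(y)$ and
\[
F=\int_0^z\hat y\,\frac{dz}z,\qquad
G(y)=\int_0^y\frac1{\cS(\hbar\partial_y)}\hat\psi\,dy,\qquad
\Phi=F+G(y)-y\,\psi(y).
\]
We regard $F$ as a function of $t$. These definitions give
\begin{gather}
G(y+\tfrac\hbar2)-G(y-\tfrac\hbar2)=\hbar\,\hat\psi(y),\label{eq:G}\\
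d\Phi-y\,dx=(\hat y-y)\,dt+\bigl(G'(y)-\psi(y)\bigr)dy.\label{eq:Phi}
\end{gather}

\begin{definition}
Consider the following series in two variables $a,b$:
\[
V=\bigl[F(t+a)-F(t)-ya-\tfrac12\dot ya^2\bigr]
+\bigl[G(y+b)-G(y)-\psi(y)b-\tfrac12\psi'(y)b^2\bigr].
\]
Define $T$ by
\begin{equation}\label{eq:T}
T\bigl(f\sqrt{dt}\bigr)=\exp\Bigl(\frac\hbar{2Q}
\bigl(\psi'(y)\partial_a^2+2\partial_a\partial_b+\dot y\,\partial_b^2\bigr)\Bigr)
\,e^{V/\hbar}f(t+a)\Big|_{a=b=0}\sqrt{dt}.
\end{equation}
\end{definition}

Give $a,b,\hbar$ the degrees $1,1,2$. All terms of $V/\hbar$ then have positive
degree. Hence $T=1+O(\hbar)$ is an operator, and each of its coefficients is a
polynomial in $\partial_t$, $1/Q$, $\dot y$, $\psi'(y)$, and the Taylor
coefficients of $V$. These functions are power series in $z$. They are also
rational, because $\partial_t$ and $\partial_y=\dot y^{-1}\partial_t$ preserve
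rationality (if $y=0$, the functions of $y$ are constants). For the same reason
the coefficients of~\eqref{eq:Phi} are rational.

Let $Y=\hat y+\hbar\partial_t=e^{-F/\hbar}\,\hbar\partial_t\,e^{F/\hbar}$.
Functions of $Y$ are defined by Taylor's formula:
\begin{equation}\label{eq:calc}
\varphi(Y)=\sum_{j\ge0}\varphi^{(j)}(y)\,[u^j]\,e^{-uy}e^{uY},\qquad
e^{uY}=e^{(F(t+u\hbar)-F(t))/\hbar}\,e^{u\hbar\partial_t}.
\end{equation}
The sum is finite at each order in $\hbar$. For a polynomial $\varphi$ it is the
usual substitution. By polynomial approximation, the map
$\varphi\mapsto\varphi(Y)$ is multiplicative in general, and near $z=0$ we have
$\varphi(Y)=e^{-F/\hbar}\varphi(\hbar\partial_t)e^{F/\hbar}$. The operator
$\varphi(Y)$ is regular wherever $Y$ and all $\varphi^{(j)}(y(z))$ are regular.
We allow $\varphi$ to be a power series in $\hbar$.

\begin{lemma}\label{lem:T}
Let $\bT=e^{\Phi/\hbar}\,T\,e^{-F/\hbar}$ and $\Phi_x=d\Phi/dx$. Then
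\begin{align}
T^{-1}(\hbar\partial_x+\Phi_x)\,T&=Y,\label{eq:Y}\\
\bT\bigl(z^k\sqrt{dt}\bigr)&=e^{G(\hbar k)/\hbar}X^k\sqrt{dx}
\qquad(k\in\C),\label{eq:diag}\\
T^{-1}X^\gamma\,T&=e^{-\gamma\hat\psi(Y-\gamma\hbar/2)}\,z^\gamma
\qquad(\gamma=\pm1).\label{eq:X}
\end{align}
If $\hat\psi=\alpha y$, then~\eqref{eq:X} holds for all $\gamma$, and
$T^{-1}x\,T=t-\alpha Y$.
\end{lemma}

\begin{proof}
Consider the integral
\[
\frac1\hbar\iint e^{(F(u)+G(v)+v(x-u))/\hbar}f(u)\,du\,dv.
\]
For $u=t+a$ and $v=y+b$ the phase equals
$\Phi+\frac12(\dot ya^2-2ab+\psi'(y)b^2)+V$. Its quadratic part has determinant
$-Q$, and $\sqrt{dt}=Q^{-1/2}\sqrt{dx}$. So, up to a constant factor, the formal
Gaussian expansion of the integral is the coefficient of $\sqrt{dx}$ in
$e^{\Phi/\hbar}T(f\sqrt{dt})$.

Applying $\hbar\partial_x$ to the integral inserts a factor $v$. Integration by
parts in $u$ replaces $vf$ by $\hat yf+\hbar\dot f$. This is~\eqref{eq:Y}. Both
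steps are legitimate for formal integrals. Indeed, at each order in $\hbar$ they
are algebraic identities between Gaussian integrals of polynomials. These hold
for negative definite real quadratic forms, where the integrals converge, and
hence for all non-degenerate ones.

Equation~\eqref{eq:Y} says that $\partial_x\bT=\bT\partial_t$. Therefore
$\bT(z^k\sqrt{dt})$, which lies in $X^k\F[[X]]\sqrt{dx}$, is a multiple of
$X^k\sqrt{dx}$. The factor can be read off at $z=0$. There $F$, $\Phi$, $y$,
$\dot y$ vanish, $Q=1$, and $V=G(b)-\frac12\psi'(0)b^2$. By~\eqref{eq:T} the
factor is
\[
e^{\hbar\psi'(0)k^2/2}\,e^{\hbar k\partial_b}e^{V/\hbar}\big|_{b=0}
=e^{G(\hbar k)/\hbar},
\]
which proves~\eqref{eq:diag}.

By~\eqref{eq:diag}, the operator $\bT^{-1}X^\gamma\bT$ multiplies $z^k\sqrt{dt}$
by $z^\gamma e^{(G(\hbar k)-G(\hbar k+\gamma\hbar))/\hbar}$. The exponent equals
$-\gamma\hat\psi(\hbar k+\gamma\hbar/2)$. This follows from~\eqref{eq:G} if
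$\gamma=\pm1$, and it holds for all $\gamma$ if $G=\alpha y^2/2$. Thus
$\bT^{-1}X^\gamma\bT=e^{-\gamma\hat\psi(\hbar\partial_t-\gamma\hbar/2)}z^\gamma$.
Conjugation by $e^{F/\hbar}$ gives~\eqref{eq:X} near $z=0$, and analytic
continuation gives it everywhere. The last claim is the derivative
of~\eqref{eq:X} at $\gamma=0$.
\end{proof}

\subsection{A closed formula for the \texorpdfstring{$n$}{n}-point differentials}
The Baker--Akhiezer kernel is
\[
K(z,z')=Z\big|_{p_k=X^k-X'^k}\;\frac{\sqrt{dX\,dX'}}{X-X'},\qquad X'=X(z').
\]
For any KP tau function with constant term $1$, Wick's formula expresses the
differentials~\eqref{eq:omega} as
\begin{equation}\label{eq:cycles}
\begin{aligned}
\omega_1&=\lim_{z'\to z}\Bigl(K-\frac{\sqrt{dX\,dX'}}{X-X'}\Bigr),\\
\omega_n&=(-1)^{n-1}\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^n
K(z_i,z_{\sigma(i)})\qquad(n\ge2),
\end{aligned}
\end{equation}
see~\cite{Zhou} or~\cite[Section~3.1]{ABDKS-KP}. Let
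$C=\sqrt{dz\,dz'}/(z-z')$ be the Cauchy kernel. The analogous kernel in any
other local coordinate differs from $C$ by a term that vanishes on the diagonal.

\begin{proposition}\label{prop:kernel}
Let $\cK=(T\otimes\bar T)\,C$. Then $K=e^{(\Phi(z)-\Phi(z'))/\hbar}\,\cK$, and
$\cK-C$ has no pole on the diagonal.
\end{proposition}

\begin{proof}
We expand all kernels in the region $|z'|\ll|z|$. At $p_k=X^k-X'^k$, the Schur
function of a non-empty partition vanishes unless the partition is a hook. For
the hook with arm $i$ and leg $j$ it equals $(X-X')X^i(-X')^j$.

In $K$, this hook gives a multiple of $X^{i+1/2}X'^{\,j+1/2}\sqrt{dx\,dx'}$. Its
contents are $-j,\dots,i$. By~\eqref{eq:G} its weight is the product of
$e^{G(\hbar(i+1/2))/\hbar}$ and $e^{-G(-\hbar(j+1/2))/\hbar}$. These are the
factors in~\eqref{eq:diag} for $\bT$ and $\bar\bT$. The empty partition gives
$\sum_{j\ge0}X^{-j-1/2}X'^{\,j+1/2}\sqrt{dx\,dx'}$, and on these monomials the
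two factors cancel.

Hence $K$ is the image under $\bT\otimes\bar\bT$ of the kernel for $\hat\psi=0$,
written in the variables $z,z'$. By Cauchy's identity the latter kernel is
$e^{(F(z)-F(z'))/\hbar}C$. This proves the formula for $K$.

It follows that $\cK/C$ is a power series in $z,z'$ equal to $1$ on the
diagonal. The coefficients of $\cK-C$ in $\hbar$ are thus rational and regular
at the origin, so the diagonal is not among their poles.
\end{proof}

The exponential factors cancel in each cycle of~\eqref{eq:cycles}. For a finite
set of points, let $\bK$ be the matrix with off-diagonal entries $\cK(z_i,z_j)$
and diagonal entries
\begin{equation}\label{eq:omega1}
\omega_1=\hbar^{-1}d\Phi+\lim_{z'\to z}(\cK-C).
\end{equation}
Decomposing permutations into cycles, we obtain
\begin{equation}\label{eq:det}
\det\bK=\sum_{\text{partitions of the set}}\ \ \prod_{\text{blocks }L}
\omega_{|L|}(L).
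\end{equation}
Since $T=1+O(\hbar)$, we also get $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. All
other $\omega_{g,n}$ are rational. They have no poles on the diagonals,
because~\eqref{eq:omega} makes them regular at the origin. Finally,
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{if $T$ and $d\Phi-y\,dx$ are regular at $p$, then}\\
\text{no $\omega_{g,n}$ with $2g-2+n>0$ has a pole at $p$.}
\end{gathered}
\end{equation}

\subsection{A local Christoffel--Darboux formula}
Fix local data $(p,\gamma,\eta)$ as in Section~\ref{sec:TR}, and put
\[
\nabla=\hbar\partial_x+(\Phi_x-y)+\eta-\tfrac12\gamma\hbar.
\]
On the coefficient of $\sqrt{d\xi}$ this operator acts as
$\hbar\gamma\xi\partial_\xi+(\Phi_x-y)+\eta$. Put $\hat\xi=T^{-1}\xi T$,
$\hat\nu=T^{-1}\nu T$, $\hat\nabla=T^{-1}\nabla T$, and
$\cO=\C[[\zeta,\hbar]]\sqrt{d\zeta}$.

\begin{proposition}\label{prop:local}
Suppose that $\hat\xi$ and $\hat\nu^e\hat\nabla$ are regular at $p$ for some
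integer $e\ge0$. Then each $\cE_J(\theta)$ is an $\F$-linear combination of
determinants
\begin{equation}\label{eq:block}
\det\begin{pmatrix}A-\theta+\xi A_1&A_2\\ \xi A_3&A_4\end{pmatrix}.
\end{equation}
Here $A$ is a fixed $m\times m$ matrix, the entries of $\nu^eA$, $A_1$, $A_2$,
$A_3$ lie in $\C[[\nu,\hbar]]$, and those of $A_4$ lie in $\F$. If $e=0$ and
$\xi(p)=0$, then $A|_{\nu=0}$ is the matrix of $\hat\nabla$ on
$\cO/\hat\xi\cO$.
\end{proposition}

\begin{proof}
\emph{A basis.} The operator $\hat\nu=\zeta^m+O(\hbar)$ is regular. By
successive approximation in $\hbar$, the space $\cO$ is a free
$\C[[\hat\nu,\hbar]]$-module with basis $\zeta^j\sqrt{d\zeta}$, $0\le j<m$.
Hence $T\cO$ is a free $\C[[\nu,\hbar]]$-module with basis
$\Psi_j=T(\zeta^j\sqrt{d\zeta})$. The same argument applies to $\bar T$, and in
two variables to $T\otimes\bar T$.

Since $\nu^e\nabla$ preserves $T\cO$, we can define $A$ by
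$\nabla\Psi_j=\sum_l\Psi_lA_{lj}$. If $e=0$ and $\xi(p)=0$, then $\nabla$
preserves $\xi T\cO$, because $[\nabla,\xi]=\gamma\hbar\xi$. This gives the last
claim.

\emph{The kernel.} We have $(\nu-\nu')\cK=(T\otimes\bar T)h$, where
$h=(\hat\nu\otimes1-1\otimes\bar{\hat\nu})C$. Near $(p,p)$ the only possible
pole of $h$ is the diagonal. But $(\nu-\nu')\cK$ has no pole there, and applying
$(T\otimes\bar T)^{-1}$ does not create one. So $h$ is holomorphic at $(p,p)$.
Expanding it in the basis, we get
\begin{equation}\label{eq:CD}
\cK(\zeta,\zeta')=\frac1{\nu-\nu'}\sum_{j,l}\Psi_j(\zeta)\,
\Lambda_{jl}(\nu,\nu')\,\bar\Psi_l(\zeta'),\qquad
\Lambda_{jl}\in\C[[\nu,\nu',\hbar]].
\end{equation}
At $\hbar=0$, the coefficient of $\sqrt{d\zeta\,d\zeta'}$ in $h$ is
$\sum_{j+l=m-1}\zeta^j\zeta'^{\,l}$ modulo $\nu-\nu'$. Thus
$\Lambda_0=\Lambda(\nu,\nu)$ is a permutation matrix modulo $\hbar$, and it is
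invertible over $\C[[\nu,\hbar]]$.

Trivialize half-differentials on each sheet $\zeta_i$ by a branch of
$\sqrt{d\xi}$. Form the matrices $\Psi=(\Psi_j(\zeta_i))_{i,j}$ and
$\bar\Psi=(\bar\Psi_j(\zeta_i))_{i,j}$, and let $\zeta'\to\zeta$ in the matrix
$(\cK(\zeta_i,\zeta_j'))_{i,j}$. Its polar part is the identity matrix divided
by $\nu-\nu'$. So~\eqref{eq:CD} gives $\Psi\Lambda_0\bar\Psi^{\mathsf T}=1$, and
the finite part equals
\begin{equation}\label{eq:finite}
(\partial_\xi\Psi)\Psi^{-1}+\Psi\Lambda_1\Lambda_0^{-1}\Psi^{-1},
\qquad\Lambda_1=\partial_\nu\Lambda(\nu,\nu')\big|_{\nu'=\nu}.
\end{equation}

\emph{The determinant.} Take the matrix $\bK$ of the points
$\zeta_{\set m}\sqcup z_J$. On its diagonal, replace $\omega_{0,1}(\zeta_i)$ by
$(\eta_i-\theta)dx$. Then multiply the first $m$ columns by
$\hbar\,d\xi/dx=\hbar\gamma\xi$, and call the determinant $D_J$.
By~\eqref{eq:det},
\[
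D_J=\sum_{J'\subseteq J}\cE_{J'}(\theta)\,\det\bK(z_{J\setminus J'}).
\]
So $\cE_J$ is an $\F$-linear combination of the $D_{J'}$ with $J'\subseteq J$.
It remains to bring $D_J$ to the form~\eqref{eq:block}.

By~\eqref{eq:omega1} and~\eqref{eq:finite}, the upper left block of the matrix
is
\[
(\nabla\Psi)\Psi^{-1}+\hbar\gamma\xi\,\Psi\Lambda_1\Lambda_0^{-1}\Psi^{-1}-\theta
=\Psi\bigl(A-\theta+\hbar\gamma\xi\,\Lambda_1\Lambda_0^{-1}\bigr)\Psi^{-1}.
\]
For fixed $z_j$ we have $\cK(\cdot,z_j)\in T\cO$ and
$\cK(z_j,\cdot)\in\bar T\cO$. Also
$\bar\Psi^{\mathsf T}=\Lambda_0^{-1}\Psi^{-1}$. So the other blocks have the
form $\Psi A_2$, $\xi A_3\Psi^{-1}$, and $A_4$. Conjugation by
$\operatorname{diag}(\Psi,1)$ gives~\eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Only the loop equations remain. Let $p$ be a zero of $dx=dz/z-\psi'(y)\,dy$.
Since $dy$ and $\psi'(y)$ are regular at $p$, we have
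\begin{equation}\label{eq:zeros}
p\in\C^*,\qquad dy(p)\ne0.
\end{equation}
Therefore $\partial_y$ preserves regularity at $p$, and all derivatives of
$\hat\psi$ are regular there. Take $\gamma=-1$ and $\eta=y$. By
Lemma~\ref{lem:T}, we have $\hat\nabla=Y+\hbar/2$ and
$\hat\xi=e^{\hat\psi(\hat\nabla)}z^{-1}$. Both are regular at $p$, so
Proposition~\ref{prop:local} applies with $e=0$.
\end{proof}

\section{Projection property}\label{sec:proj}

From now on the data satisfy the hypotheses of Theorem~\ref{thm:TR}. On the
sphere, the projection property is a statement about the poles of
$\omega_{g,n+1}$ in its first argument. We always take $2g-1+n>0$.

\subsection{The main statements}

\begin{proposition}\label{prop:regular}
Let $p$ be neither active nor exceptional. Then $\omega_{g,n+1}$ is regular at
$p$, except that in Family I it may have a simple pole at $p=\infty$.
\end{proposition}

The residue theorem will remove this last pole in Section~\ref{sec:final}.

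\begin{proposition}\label{prop:active}
Let $p$ be active, and let $\Delta=\prod_{i=2}^m(\eta_i-\eta_1)$. Then
$\cE_J(\eta_1)\,dx/\Delta$ is holomorphic at $p$, and $\omega_{g,n+1}$ has no
residue at $p$.
\end{proposition}

\subsection{Points that are not active: proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
In Family I we have $\hat y=y$ and
$G'-\psi=(\cS(\hbar\partial_y)^{-1}-1)\log(P_2/P_3)$. The coefficients of this
series are rational in $y$ and are $O(y^{-2})$ at infinity. Their poles are
zeros or poles of $P_2/P_3$.

In Family II we have $G=\alpha y^2/2$, so $V$ does not depend on $b$. The
coefficients of $\hat y-y$ are rational in $z$ and vanish at $0$ and $\infty$.
Their poles are zeros or poles of $R_3/R_4$.

In both cases the form~\eqref{eq:Phi} is regular at $p$. By~\eqref{eq:crit}, it
is enough to show that the coefficients of $T$, written as polynomials in
$\partial_t$, are bounded near $p$. The function $1/Q=dt/dx$ is bounded near $p$
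unless $p=\infty$ and $dx$ is regular there. We leave that situation to Case~3.

\emph{Case 1: $p$ is not a pole of $R_1/R_2$.} All ingredients of~\eqref{eq:T}
are bounded near $p$.

\emph{Case 2: $p$ is a pole of $R_1/R_2$.} Expression~\eqref{eq:T} is unchanged
by the substitution $a\to\kappa_aa$, $b\to\kappa_bb$, where we take
\[
\kappa_a=|\dot y|^{-1/2},\qquad \kappa_b=|\dot y/Q|^{1/2}.
\]
Note that $\kappa_a\to0$ at $p$. The three coefficients $\psi'/Q$, $1/Q$,
$\dot y/Q$ in~\eqref{eq:T} now have absolute values $|1/Q-1|$, $|Q|^{-1/2}$,
$1$. These are bounded, so it remains to bound the rescaled $V$.

Put $r=|z-p|$ if $p$ is finite, and $r=1$ if $p=\infty$. Then
$\partial_t^j\dot y=O(\dot y\,r^{-j})$, and
$\sigma=(r^2|\dot y|)^{-1/2}$ is bounded. At $\hbar=0$, the coefficient of
$a^{j+2}$ in $V$ becomes
\[
O\bigl(\dot y\,r^{-j}\kappa_a^{j+2}\bigr)=O(\sigma^j).
\]
In Family II the $\hbar$-corrections to $V$ are bounded even before the
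rescaling, so this family is done.

In Family I we have $|y|\asymp r|\dot y|$, whence $\kappa_b/|y|=O(\sigma)$.
Since $\psi'$ is rational, $\psi^{(j+1)}(y)=O(\psi'(y)\,y^{-j})$. At $\hbar=0$,
the coefficient of $b^{j+2}$ in $V$ therefore becomes
\[
O\bigl(\psi'(y)\,y^{-j}\kappa_b^{j+2}\bigr)=O\bigl(|1/Q-1|\,\sigma^j\bigr).
\]
The $\hbar$-corrections to the coefficient of $b^j$ become
$O(y^{-1-j}\kappa_b^j)$. All these quantities are bounded.

\emph{Case 3: $p=\infty$ and $dx$ is regular at $p$.} As $p$ is not exceptional,
we are in Family I. As $p$ is not active, $y$ must have a pole at $p$. Then
$P_1$ is constant, so $e^{\hat\psi}=e^\psi$ is rational. Since $X$ is finite and
non-zero at $p$, both $y$ and $e^\psi$ have simple poles at infinity. Write
$e^{\psi(y)}=cy+\varphi(1/y)$ with $\varphi$ regular at $0$.

Take $\gamma=-1$ and $\eta=y$. By~\eqref{eq:zeros} we have $m=1$. In the
coordinate $w=1/z$, Lemma~\ref{lem:T} gives
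\[
\hat\nabla=y-\hbar w\partial_w,\qquad
\hat\xi=\bigl(c\hat\nabla+\varphi(\hat\nabla^{-1})\bigr)\,w.
\]
The operator $w\hat\nabla$ is a unit, so
$\hat\nabla^{-1}=(w\hat\nabla)^{-1}w$ is regular. Also $cyw=\xi(p)+O(w)$. Hence
$\hat\nu$ is a regular operator composed with $w$ on the right, and
$\hat\nu\hat\nabla$ is regular. Proposition~\ref{prop:local} with $e=m=1$ shows
that $\cE_J$ has at most a simple pole at $p$. By~\eqref{eq:E}, the same holds
for $\omega_{g,n+1}$.
\end{proof}

\subsection{Active points: proof}
At a point of type (b) or (c), put $\eta_0=\eta(p)$, $s=\ord_p(\eta-\eta_0)$,
and $N=\hat\nabla-\eta_0$. Let $k\ge1$ be the multiplicity of the relevant zero
or pole of $P_2/P_3$, respectively of $R_3/R_4$. In type (c) we have $s=1$. The
order of $\xi$ at $p$ is $ks$ if $p$ is finite, and $ks-\gamma$ if $p=\infty$.

\begin{lemma}\label{lem:factor}
At such a point, $\hat\xi$ and $\hat\nabla$ are regular, and
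$\hat\xi=N^kz^\gamma U$ for a unit $U$. If $p=\infty$, there is a regular
operator $\delta$ such that $N=\delta w$ for $\gamma=1$ and $N=w\delta$ for
$\gamma=-1$.
\end{lemma}

\begin{proof}
In type (b), the operator $\hat\nabla=Y-\gamma\hbar/2$ is regular. We have
$e^{-\gamma\hat\psi(y)}=(y-\eta_0)^k\varphi(y)$, where $\varphi$ is regular and
invertible at $\eta_0$. Since $Yz^\gamma=z^\gamma(Y+\gamma\hbar)$,
equation~\eqref{eq:X} gives the factorization with
$U=\varphi(\hat\nabla+\gamma\hbar)$.

For finite $p$ this shows that $\hat\xi$ is regular. For $p=\infty$ we have
$N=y-\eta_0-\hbar w\partial_w-\frac12\hbar(1+\gamma)$, so we can take
$\delta=(y-\eta_0)/w-\hbar\partial_w$. Then $Nz^\gamma$ is regular, and so is
$\hat\xi$.

In type (c), write $\gamma=-\epsilon/\alpha$ with $\epsilon=\pm1$.
Lemma~\ref{lem:T} gives $\hat\nabla=(t+\epsilon\hbar/2)/\alpha$ and
$\hat\xi=e^{\epsilon(Y-\gamma\hbar/2)}z^\gamma$. By~\eqref{eq:calc},
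\[
e^{\epsilon Y}=\exp\Bigl(\epsilon\,\bigl(\cS(\hbar\partial_t)\hat y\bigr)
(t+\epsilon\hbar/2)\Bigr)\,e^{\epsilon\hbar\partial_t}.
\]
Here $\cS(\hbar\partial_t)\hat y$ is $\epsilon k\log(z-p)$ plus a regular
series. So $e^{\epsilon Y}$ is $(ze^{\epsilon\hbar/2}-p)^k$ times a unit, that
is, $N^k$ times a unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:active}]
Proposition~\ref{prop:local} applies with $e=0$. In type (a) this was checked in
the proof of Theorem~\ref{thm:loop}, and in the other types it follows from
Lemma~\ref{lem:factor}. For the claim on residues, it suffices to show that
$\sum_i\omega_{g,n+1}(\zeta_i,z_{\set n})$ is holomorphic. This sum, divided by
$dx$, is read off from the coefficient of $\theta^{m-1}$ in
\begin{equation}\label{eq:diff}
\cE_J(\theta)-\delta_{J,\emptyset}\prod_{i=1}^m(\eta_i-\theta).
\end{equation}

Suppose first that $\xi(p)\ne0$. Then $\ord dx=m-1$. Either $p$ is a zero of
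$dx$ and $dy(p)\ne0$, or $m=1$. In both cases $\ord\Delta=m-1$. Both claims now
follow from the holomorphy of $\cE_J$.

Suppose now that $\xi(p)=0$, so that $p$ is of type (b) or (c) and $dx$ has a
simple pole. Consider $N$ on the $m$-dimensional $\F$-space
$E=(\cO/\hat\xi\cO)[\hbar^{-1}]$. Lemma~\ref{lem:factor} gives the following.
\begin{itemize}
\item If $p$ is finite or $\gamma=1$, then $N^k\cO\subseteq\hat\xi\cO$. So
$N^k=0$ on $E$.
\item If $p=\infty$ and $\gamma=-1$, then $N^k$ kills the image of $w\cO$ in
$E$. This image has codimension at most one and contains $NE$. So $N^{k+1}=0$
and $\operatorname{rk}N^k\le1$.
\end{itemize}

Let $\mu_1\ge\dots\ge\mu_m\ge0$ be the sizes of the Jordan blocks of $N$, padded
with zeros. Row and column operations over $\F[\theta]$ bring
$A|_{\nu=0}-\theta$ to $\operatorname{diag}((\theta-\eta_0)^{\mu_i})$. After
these operations, for $i\le m$, the $i$-th column in~\eqref{eq:block} has
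entries in the ideal $((\theta-\eta_0)^{\mu_i},\xi)$ of $\F[[\xi]][\theta]$.
Hence
\begin{equation}\label{eq:ideal}
\cE_J(\theta)\in\prod_{i=1}^m\bigl((\theta-\eta_0)^{\mu_i},\,\xi\bigr).
\end{equation}
In particular,~\eqref{eq:diff} lies in $((\theta-\eta_0)^m,\xi)$. Its degree in
$\theta$ is less than $m$, so it is divisible by $\xi$. This proves the claim on
residues.

Setting $\theta=\eta_1$ in~\eqref{eq:ideal} gives
\[
\ord\cE_J(\eta_1)\ge\sum_i\min(s\mu_i,m)=sm-\sum_i\max(s\mu_i-m,0).
\]
We have to show that this exceeds $\ord\Delta$.

Let $p$ be finite. Then $m=ks$ and all $\mu_i\le k$, so the bound is $sm$. Write
$\xi=z^\gamma\tau^k$, where $\tau$ is a local coordinate on the $\eta$-line at
$\eta_0$. Then $\tau=c\zeta^s(1+c'\zeta+\dots)$ with $c,c'\ne0$. Thus
$\eta_i-\eta_1$ has order $s+1$ for the $s-1$ indices $i\ne1$ with
$\zeta_i^s=\zeta^s$, and order $s$ for the others. So $\ord\Delta=sm-1$.

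Let $p=\infty$. Then $m=ks-\gamma$ is coprime to $s$, so $\ord\Delta=sm-s$. If
$\gamma=1$, only blocks of size $k$ contribute to the last sum. Each contributes
$1$, and there are at most $s-1$ of them. If $\gamma=-1$, only a block of size
$k+1$ contributes. There is at most one, and it contributes $s-1$. In both cases
the bound is at least $sm-s+1$.
\end{proof}

\section{Topological recursion}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
Write $\omega=\omega_{g,n+1}(\cdot,z_{\set n})$. A rational form on the sphere
with no residues is the sum of its principal parts:
\begin{equation}\label{eq:pp}
\omega(z_0)=\sum_p\res_{\zeta=p}\Bigl(\int_p^\zeta B(\cdot,z_0)\Bigr)\omega(\zeta).
\end{equation}
Let $p$ be active. At $\theta=\eta_1$ only the terms of~\eqref{eq:E} with
$1\in I$ survive, so
\[
\frac{\cE_{\set n}(\eta_1)\,dx}{\hbar\,\Delta}
=\sum_{I\subseteq\{2,\dots,m\}}
\frac{\hbar^{|I|}\,\cW(\zeta_{\{1\}\cup I};z_{\set n})}
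{\prod_{i\in I}\bigl((\eta_i-\eta_1)\,dx\bigr)}.
\]
The left hand side is holomorphic at $p$ by Proposition~\ref{prop:active}. On
the right, the coefficient of $\hbar^{2g-1+n}$ in the term $I=\emptyset$ is
$\omega$. Hence the summand of~\eqref{eq:pp} at $p$ equals $\Rec_p$.

Assume that there are no exceptional points. By Propositions~\ref{prop:regular}
and~\ref{prop:active}, the form $\omega$ has no residues at the active points
and at most a simple pole at $\infty$ besides them. The residue theorem excludes
that pole. So~\eqref{eq:pp} applies and gives~\eqref{eq:main}.

Now let $p$ be exceptional, and deform the data. A member of Family II without
exceptional points satisfies the natural analytic assumptions, since
$dx=dz/z-\alpha\,dy$ has a pole at $\infty$ and at every singular point of
$\hat y$. So the case just proved applies to the deformed forms
$\omega^\varepsilon$.

On a small fixed circle around $p$ we have $\omega^\varepsilon\to\omega$
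uniformly, by~\eqref{eq:Phi}, \eqref{eq:T}, and
Proposition~\ref{prop:kernel}. Integrating over this circle shows that $\omega$
has no residue at $p$. Integrating against $\int_p^\zeta B(\cdot,z_0)$ shows
that the summand of~\eqref{eq:pp} at $p$ is the limit of
$\sum_{p_\varepsilon\to p}\Rec_{p_\varepsilon}$. This proves~\eqref{eq:main} in
general.
\end{proof}

\begin{remark}\label{rem:exc}
Formula~\eqref{eq:Rec} cannot replace the limits in~\eqref{eq:main}. At a finite
exceptional point every $e^{\gamma x}$ has an essential singularity,
so~\eqref{eq:Rec} is not defined. Contributions of such singularities are also
obtained as limits in~\cite{BKW}.

For the point $\infty$, take $\alpha=1$ and $y=\log(1-z)$. The natural analytic
assumptions hold, and $X=z/(1-z)$ is unramified, so every $\Rec_p$ vanishes.
However, $\hat q_1=-1/\cS(\hbar)$ gives
$\omega_{1,1}=(\frac1{24}+O(X))\,dX\ne0$. So the extra terms allowed
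in~\cite{BDKS2} must be understood to include this limit.
\end{remark}

\begin{remark}
The $\hbar^2$-deformations enter the proof in two places. In
Proposition~\ref{prop:regular} they make $G'-\psi$ and $\hat y-y$ small at the
poles of $R_1/R_2$. In Lemma~\ref{lem:factor} they ensure that $e^{\hat\psi}$,
respectively $e^{\cS(\hbar\partial_t)\hat y}$, has an undeformed zero or pole.
In Family I, the first requirement explains the factor $\cS(\hbar\partial_y)$ in
front of $P_1$, and the second explains its absence in front of the logarithm.
\end{remark}

\end{document}
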